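\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}

\title{Sharp thresholds for the hypergraph matching\\ and Hamiltonicity games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the game analogue of Shamir's problem, in which Maker tries to occupy a perfect matching of the complete $k$-uniform hypergraph against a biased Breaker. We prove that for every fixed $k$ the threshold bias is $(1+o(1))\binom{n-1}{k-1}/\ln n$, as the probabilistic intuition predicts. The best previous lower bound was of order $n/\ln n$. The same strategy determines the sharp threshold bias for loose Hamilton cycles, for directed Hamilton cycles, and for rainbow Hamilton cycles and rainbow spanning trees. The strategy is deterministic. Maker does not commit to one partial matching, but maintains a dense family of ways to finish the game.
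\end{abstract}

\section{Introduction}

A Maker-Breaker game is given by a finite set $X$, the \emph{board}, and a family $\mathcal F\subseteq 2^X$ of \emph{winning sets}. In each round of the $(1:b)$ game Maker occupies one free element of $X$, and then Breaker occupies $b$ free elements. Maker wins if he occupies a whole winning set, and Breaker wins if she prevents this. We are interested in games whose winning sets are spanning structures in a complete hypergraph, a complete digraph, or a system of complete graphs.

\subsection{Threshold bias and the probabilistic intuition}

The \emph{threshold bias} $b_{\mathcal F}$ is the least $b$ for which Breaker has a winning strategy. Its study goes back to Chv\'atal and Erd\H os~\cite{CE}, who showed that on $E(K_n)$ a bias of $(1+o(1))n/\ln n$ lets Breaker isolate a vertex. Gebauer and Szab\'o~\cite{GS} proved that this bound is asymptotically tight for the connectivity game, and Krivelevich~\cite{Kri} did so for the Hamiltonicity game, and hence for the perfect matching game. The same threshold appears when both players move at random. This agreement between clever and random play is known as the \emph{probabilistic intuition}; see~\cite{HKSS}.

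It is a central question how far the intuition reaches. It fails for games in which Maker builds a fixed graph with a cycle~\cite{BL}. It also depends on the two players being equally skilled, as was shown by Groschwitz and Szab\'o~\cite{GrS1,GrS2} and by Krivelevich and Kronenberg~\cite{KK}. For example, against a random Breaker, Maker can finish a perfect matching along short augmenting paths even when $b=(1-o(1))n$~\cite{GrS2}.

Maker's strategies for spanning graphs rest on structural tools such as augmenting paths, Hall's theorem and P\'osa rotations. A natural test for the intuition is therefore the perfect matching in a $k$-uniform hypergraph with $k\geq 3$, where these tools are missing. Finding its threshold in the random hypergraph was Shamir's problem. Johansson, Kahn and Vu~\cite{JKV} determined the order of magnitude, and Kahn~\cite{Kahn} proved that the sharp threshold is $\frac nk\ln n$ edges. Loose Hamilton cycles have the same threshold, see~\cite{FPG,LL}. So for both games the intuition predicts the threshold bias
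\[
\binom nk\Big/\Big(\frac nk\ln n\Big)=\binom{n-1}{k-1}\Big/\ln n .
\]
Bennett, Frieze and Pegden~\cite{BFP} established this value for the minimum degree game and for Berge Hamilton cycles. For perfect matchings and loose Hamilton cycles they gave Maker a strategy against the bias $n/(2k\ln n)$, and raised the problem of improving this bound.

\subsection{Results}

We confirm the prediction. Let $\mathcal{PM}_k$ be the game on the edges of the complete $k$-uniform hypergraph on $n$ vertices whose winning sets are the perfect matchings.

\begin{thm}\label{thm:PM}
For fixed $k\geq2$ and $n$ divisible by $k$,
\[
b_{\mathcal{PM}_k}=(1+o(1))\frac{\binom{n-1}{k-1}}{\ln n}.
\]
\end{thm}

A \emph{loose Hamilton cycle} is a cyclic sequence of edges covering all vertices, in which consecutive edges share exactly one vertex and all other pairs are disjoint. Let $\mathcal{LH}_k$ be the corresponding game.

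\begin{thm}\label{thm:LH}
For fixed $k\geq3$ and $n$ divisible by $k-1$,
\[
b_{\mathcal{LH}_k}=(1+o(1))\frac{\binom{n-1}{k-1}}{\ln n}.
\]
\end{thm}

P\'osa rotations are also unavailable in the game $\mathcal{DH}$, played on the arcs of the complete digraph, in which Maker wants a directed Hamilton cycle. Frieze and Pegden~\cite{FP} determined its threshold bias up to a constant factor and asked for the gap to be closed.

\begin{thm}\label{thm:DH}
We have $b_{\mathcal{DH}}=(1+o(1))\,n/\ln n$.
\end{thm}

In the rainbow spanning tree game $\mathcal{RS}$ the board consists of $n-1$ copies of $E(K_n)$ on one vertex set, and Maker wants a spanning tree with one edge from each copy. Barkey et al.~\cite{Bar} proved that $b_{\mathcal{RS}}$ lies between $(\frac{\ln 2}{8}-o(1))\frac{n^2}{\ln n}$ and $(1+o(1))\frac{n^2}{\ln n}$. The rainbow Hamiltonicity game $\mathcal{RH}$ is defined in the same way, with $n$ copies.

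\begin{thm}\label{thm:RH}
Both $b_{\mathcal{RS}}$ and $b_{\mathcal{RH}}$ equal $(1+o(1))\,n^2/(2\ln n)$.
\end{thm}

All four theorems come from one strategy. Maker keeps track of the sequences of $r$ edges that would complete his edges to a winning set. He first ensures that, for some $r$ linear in $n$, these form at least an $e^{-\delta r}$ fraction of all sequences, where $\delta$ is small. He then lowers $r$ one step at a time and preserves a bound of this form. If Breaker destroys unusually many of the sequences, then many of them share an edge or a vertex. Restricting to those increases the density, and the increase pays for exchanging the shared vertices for typical ones.

\medskip
\noindent{\bf Remark.} Several ingredients have precedents. Lemma~\ref{lem:urgent} is a version of the averaging argument of Gebauer and Szab\'o~\cite{GS}, which was carried over to hypergraphs in~\cite{BFP}. Entropy and vertex exchanges are central in~\cite{JKV}. Following the missing parts of many sets at once is the viewpoint of~\cite{ALWZ,FKNP}. Fixing coordinates in order to gain density is familiar from the sunflower lemma and from simulation theorems in communication complexity~\cite{RM,GPW}. Apart from basic facts on entropy~\cite{CT}, the only result we use without proof is the box game theorem of~\cite{CE}, for Breaker's side.

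\subsection{Terminology and organization}

A \emph{round} is a turn of Maker followed by a turn of Breaker. When we describe Maker's strategy, we allow Breaker to occupy fewer than $b$ edges. We also allow Maker to pass, which is harmless since additional edges never hurt him. An edge is \emph{available} if it is free or belongs to Maker. If Maker is told to occupy an edge he already owns, he passes. We write $d_B(v)$ for the current number of Breaker's edges containing $v$. Entropy is denoted by $H$ and uses natural logarithms. Throughout, $k$ is fixed and $n$ is sufficiently large, and we omit rounding signs that do not matter.

In Section~\ref{sec:completions} we put the games in a common form and prove three lemmas on families of completions. In Section~\ref{sec:game} we describe the strategies and prove the theorems.

\section{Completions}\label{sec:completions}

We use two boards. In the \emph{uniform} setting $V_1=\dots=V_k=[n]$, and in the \emph{partite} setting $V_j=[n]\times\{j\}$. The elements of these sets are called \emph{points}, and the \emph{label} of the point $v$ or $(v,j)$ is $v$. The elements of $\Omega=V_1\times\dots\times V_k$ are called \emph{tuples}. The board consists of the $k$-element sets $\{x_1,\dots,x_k\}$ with $x\in\Omega$, which we call edges. Every point lies in $\Delta$ edges, where
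\[
\Delta=\binom{n-1}{k-1}\ \text{ (uniform)},\qquad \Delta=n^{k-1}\ \text{ (partite)}.
\]
Two points lie in at most $n^{k-2}$ common edges. A tuple is Maker's, Breaker's, free or available if its entries form an edge of that kind. The \emph{arc} of a tuple $x$ goes from the label of $x_1$ to the label of $x_k$, and $x_2,\dots,x_{k-1}$ are its \emph{middle} entries.

Maker's goal is a \emph{solution}, which is a set of $m$ tuples. We treat three cases.
\begin{itemize}
\item[(M)] The setting is uniform, $m=n/k$, and every point occurs exactly once.
\item[(L)] The setting is uniform, $k\geq 3$ and $m=n/(k-1)$. The arcs form a directed cycle of length $m$, and each of the other $n-m$ points occurs exactly once.
\item[(D)] The setting is partite, $m=n$, and every point occurs exactly once. The arcs form a directed cycle of length $n$.
\end{itemize}
Cases (M) and (L) describe perfect matchings and loose Hamilton cycles. Case (D) will give Theorems~\ref{thm:DH} and~\ref{thm:RH}.

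\begin{defin}
We view an element of $\Omega^r$ as an $r\times k$ matrix. At a given moment of the game it is a \emph{completion of order $r$} if its $kr$ entries are distinct points, and its rows together with some $m-r$ of Maker's tuples form a solution.
\end{defin}

We do not require the rows to be available, so a completion stays a completion as the game goes on. Permuting the rows of a completion gives a completion, and so does deleting a row that is Maker's. After the opening stage of the game, the only other property we need is the following.

\begin{prop}\label{prop:switch}
Choose three entries in one column of a completion. At least one of the two nontrivial cyclic shifts of these entries produces a completion.
\end{prop}

\begin{proof}
In case (M), and for a middle column, both shifts do. Otherwise let $u_1u_1'$, $u_2u_2'$, $u_3u_3'$ be the arcs of the three rows, in the order in which they appear on the cycle. Replacing them by $u_1u_2'$, $u_2u_3'$, $u_3u_1'$ gives the single cycle
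\[
u_1u_2'\dots u_3u_1'\dots u_2u_3'\dots u_1 .
\]
This replacement is achieved by a cyclic shift in the last column, and also by one in the first column.
\end{proof}

Fix $0<\epsilon<1$ and put
\[
\delta:=\epsilon^4/1500,\qquad K:=100/\epsilon^2 .
\]

\begin{defin}
A \emph{state} of order $r$ is a set $\cS$ of completions of order $r$, together with $t\geq0$ designated positions at which all matrices in $\cS$ agree. These positions are the \emph{pins}, and the points in them are \emph{pinned}. The \emph{density} and the \emph{weight} of the state are
\[
\mu(\cS):=\frac{|\cS|}{n^{kr-t}},\qquad w(\cS):=K^{-t}\mu(\cS).
\]
\end{defin}

For an arbitrary subset of $\Omega^r$ we define $\mu$ in the same way, with $t=0$. The first lemma removes forbidden points and tuples from the unpinned part of a state. The cost depends only on how many of them there are.

\begin{lem}\label{lem:clean}
Let $\cS$ be a nonempty state of order $r$, let $Y$ be a set of points, $D\subseteq\Omega$, and $I\subseteq[r]$. There is a state $\cS'\subseteq\cS$, whose pins include those of $\cS$, such that in every matrix of $\cS'$ no unpinned entry lies in $Y$ and no pin-free row with index in $I$ lies in $D$, and
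\[
w(\cS')\geq w(\cS)\exp\big(-rkK|Y|/n-|I|K^k\mu(D)\big).
\]
\end{lem}

\begin{proof}
For each matrix in $\cS$ record the positions and the values of its unpinned entries that lie in $Y$. If a record $R$ has $u(R)$ positions, then the matrices with this record form a state $\cS_R$ with $u(R)$ additional pins. By the definition of weight,
\[
w(\cS)=\sum_R (K/n)^{u(R)}w(\cS_R)\leq(1+K|Y|/n)^{kr}\max_R w(\cS_R).
\]
Pass to a state attaining the maximum. Now record the indices and the values of the pin-free rows in $I$ that lie in $D$, and pin these rows entirely. A record with $u$ rows has coefficient $(K/n)^{ku}$, and the coefficients add up to at most $(1+K^k\mu(D))^{|I|}$. A class of maximum weight is the required state.
\end{proof}

The second lemma shows that a single move creates many new completions of smaller order. For $\cS\subseteq\Omega^r$ and $x\in\Omega$ let $\cS_x:=\{A\in\Omega^{r-1}:(A,x)\in\cS\}$.

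\begin{lem}\label{lem:grow}
Let $r\geq2$ and $0<\theta\leq1$. Let $\cS\subseteq\Omega^r$ be nonempty and invariant under permutations of the rows, and let $\cG\subseteq\Omega^{r-1}$ satisfy $\mu(\cG)\leq e^{-\theta}\mu(\cS)^{1-1/r}$. Then there is a tuple $x$ with
\[
\mu(\cS_x\setminus\cG)\geq\frac{\theta}{4k\ln n}\,\mu(\cS).
\]
\end{lem}

\begin{proof}
Let $(A,y)$ be a uniformly random member of $\cS$, with last row $y$. Let $d(A)$ be the number of tuples $x$ with $(A,x)\in\cS$, and put
\[
\xi:=\mu(\cS)^{1/r}\,n^k/d(A)\leq n^k .
\]
By symmetry, the entropy of any row given all other rows is $H(y\mid A)$. The chain rule therefore gives
\[
\E\ln d(A)=H(y\mid A)\leq\tfrac1r\ln|\cS|=\ln\big(\mu(\cS)^{1/r}n^k\big),
\]
that is, $\E\ln\xi\geq0$. Each value of $A$ has probability $d(A)/|\cS|$, so
\[
\E\big[\xi\,\mathbf 1_{A\in\cG}\big]\leq\mu(\cS)^{1/r}\,\frac{\mu(\cG)}{\mu(\cS)}\leq e^{-\theta}.
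\]
Let $q$ be the probability that $A\notin\cG$. We use $\ln\xi\leq\xi-1$ when $A\in\cG$, and $\ln\xi\leq k\ln n$ otherwise. This gives
\[
0\leq e^{-\theta}-(1-q)+qk\ln n ,
\]
and so $q\geq(1-e^{-\theta})/(1+k\ln n)\geq\theta/(4k\ln n)$. The average of $\mu(\cS_x\setminus\cG)$ over $x\in\Omega$ is $q\mu(\cS)$.
\end{proof}

The third lemma lets Maker get rid of a pin in one move, even if Breaker owns most of the edges at the pinned point.

\begin{lem}\label{lem:release}
Let $\cS$ be a state of order $r\geq12$ with $t\leq r/4$ pins and $\mu(\cS)\geq e^{-3\delta r}$. Let $v$ be a pinned point with $d_B(v)\leq(1-\epsilon/2)\Delta$. Then, by occupying one available edge, Maker can obtain a state $\cS'$ of order $r-1$ with $t-1$ pins and
\[
\mu(\cS')\geq\frac{\epsilon^2}{36}\,\mu(\cS).
\]
Each matrix of $\cS'$ arises from a matrix of $\cS$ by cyclically shifting $v$ and the entries in two fixed unpinned positions, and then deleting the row that contains $v$. The other pins are unchanged.
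\end{lem}

\begin{proof}
Suppose that $v$ is in column $j$. Let $L$ be the set of tuples which become available when their $j$th entry is replaced by $v$. At least $\epsilon\Delta/2$ edges at $v$ are available, so in both settings $\mu(L)\geq\epsilon/3$.

Choose a matrix of $\cS$ uniformly at random. There are at least $r/3$ disjoint pairs of pin-free rows. By subadditivity of entropy, the amounts by which the entropies of these pairs fall short of $2k\ln n$ add up to at most $\ln(1/\mu(\cS))\leq3\delta r$. Fix a pair for which this amount is at most $9\delta$. By Pinsker's inequality, the distribution of this pair is within total variation distance $\sqrt{9\delta/2}\leq\epsilon^2/18$ of the uniform distribution on $\Omega^2$. Hence both rows lie in $L$ with probability at least $\epsilon^2/9-\epsilon^2/18=\epsilon^2/18$.

In each matrix where this happens, apply Proposition~\ref{prop:switch} to $v$ and the $j$th entries of the two rows. One of the two shifts works for at least half of these matrices. It produces at least $\epsilon^2|\cS|/36$ distinct completions, all with $v$ in the same position. The row containing $v$ is now available, and it has at most $n^{k-1}$ possible values. Maker occupies the most frequent one. Keep the matrices with this value and delete the row. The number of unpinned positions has dropped by $k-1$, which gives the bound on the density.
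\end{proof}

\section{Maker vs Breaker}\label{sec:game}

The main part of this section is the proof of the following theorem.

\begin{thm}\label{thm:main}
Let $0<\epsilon<1$ and $\tau>0$, and let $n$ be sufficiently large. In each of the cases {\rm(M)}, {\rm(L)} and {\rm(D)}, if $b\leq(1-\epsilon)\Delta/\ln n$, then Maker can occupy a solution within $\tau n\ln n$ rounds.
\end{thm}

We keep the values of $\delta$ and $K$ from above, and we may assume that $\tau$ is small in terms of $k$ and $\epsilon$. We then choose a constant $\gamma>0$ that is small in terms of $k,\epsilon,\tau$, and finally a constant $\beta>0$ that is small in terms of all of these.

Call a point $v$ \emph{dangerous} if $d_B(v)>\epsilon\Delta/4$. Let $Z$ be the current set of dangerous points, and let $\rho$ be the current density of Breaker's tuples in $\Omega$. After $T$ rounds Breaker has at most $T\Delta/\ln n$ edges, so
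\begin{equation}\label{eq:few}
\rho\leq\frac{kT}{n\ln n},\qquad |Z|\leq\frac{4kT}{\epsilon\ln n}.
\end{equation}
Since $\tau$ is small, throughout the first $\tau n\ln n$ rounds we have
\begin{equation}\label{eq:sigma}
\sigma:=K^k\rho+kK|Z|/n\leq\delta .
\end{equation}

During the game Maker declares some dangerous points \emph{settled}, and they remain settled from then on. A dangerous point that is not settled is \emph{urgent}. His strategy has two stages, and in both he obeys the following rule.
\begin{itemize}
\item[$(*)$] If there are urgent points at the start of Maker's turn, then in this turn he settles one of them for which $d_B$ is largest.
\end{itemize}

\begin{lem}\label{lem:urgent}
If Maker has obeyed $(*)$ so far, then at the start of his turn every urgent point $v$ has $d_B(v)\leq(1-\epsilon/2)\Delta$.
\end{lem}

\begin{proof}
Suppose that round $s$ is about to start, and let $v_1$ be an urgent point. Let $h$ be maximal such that there were urgent points at the start of each of the rounds $s-h+1,\dots,s$. No point is dangerous at the beginning of the game, so $h<s$. For $2\leq i\leq h$ let $v_i$ be the point settled by $(*)$ in round $s-i+1$. These points are distinct, so $h\leq kn$.

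Let $f_i(v)$ be the value of $\max\{0,d_B(v)-\epsilon\Delta/4\}$ at the start of round $s-i+1$. The points $v_1,\dots,v_{i-1}$ were not settled at that time. Hence $f_i(v_j)\leq f_i(v_i)$ for $j\leq i\leq h$, and $f_{h+1}(v_j)=0$ for $j\leq h$. Put $a_i:=\frac1i\sum_{j\leq i}f_i(v_j)$ for $i\leq h$, and $a_{h+1}:=0$. Let $c_i$ be the number of edges that Breaker occupied in round $s-i$ and that contain at least two of $v_1,\dots,v_i$. Then
\[
a_i\leq\frac1i\sum_{j\leq i}f_{i+1}(v_j)+\frac{b+kc_i}{i}\leq a_{i+1}+\frac{b+kc_i}{i}.
\]
We have $c_1+\dots+c_i\leq i^2n^{k-2}$ and $c_i\leq b$. Using the first bound on dyadic intervals up to $n/\ln n$, and the second beyond that, we get
\[
\sum_{i\leq h}\frac{c_i}{i}=O\Big(\frac{n^{k-1}}{\ln n}\Big)+O(b\ln\ln n)=o(\Delta).
\]
Thus $a_1\leq b\ln n+o(\Delta)$, and $d_B(v_1)\leq(1-\epsilon+\epsilon/4+o(1))\Delta$.
\end{proof}

\subsection{Maker builds many completions}

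A \emph{box} is a product $X_1\times\dots\times X_k$ of pairwise disjoint sets $X_j\subseteq V_j$ of size $\beta n$. It is \emph{hit} if it contains a tuple of Maker.

A set $Q$ of tuples is a \emph{partial solution} if its arcs form vertex-disjoint directed paths and no point occurs twice in $Q$, except that in case (L) consecutive tuples of a path share their common end. A partial solution with fewer than $m/2$ tuples extends to a solution. This is clear in case (M). In the other cases we add one-vertex paths until the paths have $m$ vertices, join them into a cycle, and use the remaining points as middle entries.

A point is \emph{closed} in $Q$ if it occurs in $Q$ and, in case (L), is not an end of one of the paths. In a solution containing $Q$, a closed point occurs in no tuple outside $Q$.

\begin{description}
\item[Stage 1.] Maker maintains a partial solution $Q$ consisting of his own tuples, starting with $Q=\emptyset$.

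If there is an urgent point, he chooses $v$ as in $(*)$ and declares it settled. If $v$ is already closed, he passes. Otherwise he occupies an available edge at $v$ whose points have distinct labels, such that the labels of the points other than $v$ do not occur in $Q$. He adds it to $Q$, ordered so that $v$ becomes closed. In case (L) this means that the new tuple prolongs the path if $v$ is an end of a path, and has $v$ as a middle entry otherwise.

If there is no urgent point, he occupies a free tuple that lies in as many unhit boxes as possible. The stage ends as soon as, at the start of his turn, all boxes are hit and no point is urgent.
\end{description}

\begin{lem}\label{lem:start}
Maker can carry out Stage 1 in $O(n)$ rounds. At its end, for some $r_0$ with $\gamma n/2\leq r_0\leq2\gamma n$, the completions of order $r_0$ that contain no dangerous point have density at least $e^{-\delta r_0}$.
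\end{lem}

\begin{proof}
In the first $4kn/\beta^k$ rounds we have $\rho=o(1)$ and $|Q|\leq|Z|=o(n)$ by~\eqref{eq:few}. The conditions on labels then exclude only $o(\Delta)$ edges at an urgent point, so the required edge exists by Lemma~\ref{lem:urgent}. Every unhit box contains at least $\beta^kn^k/2$ free tuples. So in a turn without urgent points Maker hits at least a $\beta^k/2$ fraction of the unhit boxes. There are at most $2^{kn}$ boxes, hence at most $2kn/\beta^k$ such turns, and there are at most $|Z|=o(n)$ other turns. This proves the first statement.

Put $g:=\gamma n$. A \emph{target} is a sequence $(U_1,\dots,U_k)$ of $g$-element sets $U_j\subseteq V_j$ whose $kg$ labels are distinct and do not occur in $Q$. A \emph{profile} is the sequence of the sets of entries in the $k$ columns of a completion, where we require that $Q$ is among the tuples of Maker that extend this completion to a solution. All dangerous points are closed in $Q$, so they occur in no profile. We claim that every target can be turned into a profile by adding and removing at most $C\beta n$ points, where $C$ depends only on $k$.

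Arrange the target as the columns of a $g\times k$ matrix $A$. The rows of $A$ and the tuples of $Q$ form a partial solution, so some solution contains them all. Call a tuple of such a solution \emph{missing} if it is neither a row of $A$ nor Maker's. Choose the solution so that the number $h$ of missing tuples is smallest.

Suppose that $h\geq2\beta n$, and delete the missing tuples. Choose sets $X_j$ of $\beta n$ points from among their $j$th entries. In cases (L) and (D) the cycle has fallen into $h$ paths, and we take for $X_1$ the final points of $\beta n$ paths and for $X_k$ the initial points of $\beta n$ other paths. These sets form a box, which contains a tuple of Maker. We insert this tuple. In cases (L) and (D) it joins two different paths. The other entries of the deleted tuples can therefore be arranged into $h-1$ tuples that complete a solution, which contradicts minimality. So $h<2\beta n$.

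In cases (M) and (D) the rows of $A$ and the missing tuples form a completion, and the claim follows. In case (L) they need not have distinct entries. Delete all of them, so that the cycle falls into $g+h$ paths, and let $z$ be the number of these paths that are single points. The rows of $A$ are disjoint, so $z\leq2h$. The tuples of the other $p:=g+h-z$ paths leave exactly
\[
(k-2)(g+h)+z=(k-2)p+(k-1)z
\]
points uncovered. We now prolong a path $z$ times, each time by a tuple of Maker that consists of the final point of a path and $k-1$ uncovered points. This is possible because all boxes are hit and $p$ is much larger than $\beta n$. Exactly $(k-2)p$ points remain uncovered. We join the paths into a cycle with $p$ tuples, using these points as middle entries and keeping as many points of $U_j$ as possible in column $j$. These $p$ tuples form a completion, whose columns differ from the target in $O(h)$ points. This proves the claim.

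There are at least $((1-2k\gamma)n)^{kg}/g!^k$ targets, and each profile is obtained from at most $\sum_{i\leq C\beta n}\binom{kn}{i}$ of them. Let $r_0$ be the most frequent order among the profiles obtained, so $|r_0-g|\leq C\beta n$. A profile of order $r_0$ belongs to at least $r_0!^k/r_0$ completions. Indeed, in case (M) every column can be permuted freely. In the other cases the $r_0$ paths can be joined in any of $(r_0-1)!$ cyclic orders, and then the rows and each middle column can be permuted freely. Since $r_0!/g!\geq n^{r_0-g}(\gamma/2)^{C\beta n}$, the completions we have found have density at least
\[
(1-2k\gamma)^{kg}\,(\gamma/2)^{kC\beta n}\Big/\bigg(n^2\sum_{i\leq C\beta n}\binom{kn}{i}\bigg).
\]
The first factor is at least $e^{-\delta r_0/2}$ by the choice of $\gamma$. The rest of the expression is at least $e^{-\delta r_0/2}$ by the choice of $\beta$.
\end{proof}

\subsection{Maker completes a solution}

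Call a state \emph{clean} if in each of its matrices no unpinned entry is dangerous and no pin-free row is Breaker's. For $1\leq r\leq r_0$ put
\[
\delta_r:=\delta\big(2-\sqrt{r/r_0}\big),
\]
and define the current \emph{value} of a state $\cS$ of order $r$ to be
\[
\phi(\cS):=w(\cS)\,e^{r(\delta_r+\sigma)} ,
\]
with $\sigma$ as in~\eqref{eq:sigma}. A clean state is \emph{good} if its value is at least $1$, or if it has a pin and its value is at least $1/2$.

Suppose that a nonempty state is clean just before a turn of Breaker. After her turn we \emph{update} it by applying Lemma~\ref{lem:clean}, where $Y$ is the set of points that have just become dangerous, $D$ is the set of tuples she has just obtained, and $I=[r]$. The result is clean, and the loss of weight is covered by the increase of $e^{r\sigma}$. Hence
\begin{equation}\label{eq:update}
\text{a turn of Breaker followed by an update does not decrease the value.}
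\end{equation}
In particular, the update of a good state is good.

Let $\cC_r$ be the state without pins that consists of all current completions of order $r$ with no dangerous entry and no row of Breaker. It is invariant under permutations of the rows, and it contains every clean state of order $r$ without pins.

\begin{description}
\item[Stage 2.] At the start of each of his turns Maker holds a good state $\cS$. All dangerous points that are not pinned in $\cS$ are declared settled before the turn begins. Let $r$ be the order of $\cS$.
\begin{description}
\item[Case 1: $\cS$ has a pin.] Maker chooses a pinned point $v$ with $d_B(v)$ largest, and settles it if it is dangerous. He makes the move given by Lemma~\ref{lem:release}. To the resulting state he applies Lemma~\ref{lem:clean}, where $Y=\emptyset$, $D$ is the set of all of Breaker's tuples, and $I$ consists of the two remaining rows changed by the shift. After Breaker's turn he holds the update of this state.
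\item[Case 2: $\cS$ has no pin and $r\geq2$.] Maker occupies an available edge that makes $\cC_{r-1}$ as large as possible. Let $\cG$ be the state $\cC_{r-1}$ just after this move. After Breaker's turn he holds the update of $\cG$ if it is good, and the update of $\cS$ otherwise.
\item[Case 3: $\cS$ has no pin and $r=1$.] Any member of $\cS$ is an available tuple that completes a solution. Maker occupies it and wins.
\end{description}
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that Maker can follow the strategy for as long as~\eqref{eq:sigma} holds, and that he wins before round $\tau n\ln n$. Note that $\delta_r+\sigma\leq3\delta$ in this period.

To obtain the first state, take the completions given by Lemma~\ref{lem:start} and apply Lemma~\ref{lem:clean}, where $Y=\emptyset$, $I=[r_0]$, and $D$ is the set of Breaker's tuples. The result is clean and has weight at least $e^{-r_0(\delta+K^k\rho)}$. As $\delta_{r_0}=\delta$, it is good.

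Next we check that no settled point occurs in a matrix of the state that Maker holds. This is true at the start of Stage 2. A dangerous point that is not pinned does not occur in a clean state. The point $v$ of Case 1 disappears with its row, because the entries of a completion are distinct. Finally, every new state takes its entries from the previous state or from $\cC_{r-1}$, and neither contains a settled point. So the urgent points are exactly the dangerous pinned points, and Maker obeys $(*)$. By Lemma~\ref{lem:urgent}, every pinned point $v$ has $d_B(v)\leq(1-\epsilon/2)\Delta$ at the start of his turn.

\smallskip
Consider Case 1, and let $t\geq1$ be the number of pins. Since $\cS$ is good,
\[
1\geq\mu(\cS)\geq\tfrac12K^te^{-3\delta r}\geq e^{t-3\delta r}.
\]
Thus $t\leq3\delta r\leq r/4$ and $r\geq1/(3\delta)\geq12$, and Lemma~\ref{lem:release} applies. Unpinned entries of the new state were unpinned before, and only two of its rows have changed. So the state is clean after the application of Lemma~\ref{lem:clean}, which multiplies the weight by at least $e^{-2K^k\rho}\geq e^{-2\delta}$. Lowering the order multiplies the exponential factor in the value by at least $e^{-3\delta}$, and removing a pin gains a factor $K$. The new value is therefore at least
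\[
\frac12\cdot\frac{\epsilon^2}{36}\cdot K\cdot e^{-5\delta}\geq1 .
\]
By~\eqref{eq:update}, Maker starts his next turn with a good state of order $r-1$.

\smallskip
Now consider Case 2. The next state is good by~\eqref{eq:update}, so we only have to bound the number of turns spent at order $r$. Since $\cS\subseteq\cC_r$, we have
\begin{equation}\label{eq:Cr}
\mu(\cC_r)\geq e^{-r(\delta_r+\sigma)},\qquad\text{and so}\qquad
\mu(\cC_r)\,e^{(r-1)(\delta_{r-1}+\sigma)}\geq e^{-3\delta}\geq\tfrac12 .
\end{equation}
If $(\cC_r)_x$ is nonempty, then $x$ is available, and by occupying it Maker adds all of $(\cC_r)_x$ to $\cC_{r-1}$. Some $x$ has $\mu((\cC_r)_x)\geq\mu(\cC_r)$. Hence $\phi(\cG)\geq1/2$ by~\eqref{eq:Cr}.

Put $\theta_r:=(r-1)(\delta_{r-1}-\delta_r)$, so that $\frac\delta4\sqrt{r/r_0}\leq\theta_r\leq1$. If $\phi(\cC_{r-1})<1$ before Maker's move, then
\[
\mu(\cC_{r-1})<e^{-\theta_r}e^{-(r-1)(\delta_r+\sigma)}\leq e^{-\theta_r}\mu(\cC_r)^{1-1/r},
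\]
and Lemma~\ref{lem:grow} applies to $\cC_r$ and $\cC_{r-1}$. Together with~\eqref{eq:Cr} this shows that in any case
\begin{equation}\label{eq:gain}
\phi(\cG)\geq\min\Big\{1,\ \phi(\cC_{r-1})+\frac{\theta_r}{8k\ln n}\Big\},
\end{equation}
where $\phi(\cC_{r-1})$ is the value before the move.

If $\phi(\cG)\geq1$, then the update of $\cG$ is good and the order drops. Since $\phi(\cG)\geq1/2$, the same happens if the update has a pin. Otherwise the update is contained in the new $\cC_{r-1}$. By~\eqref{eq:update}, the value of $\cC_{r-1}$ at the start of the next turn is then at least the left-hand side of~\eqref{eq:gain}.

The turns of Case 2 at order $r$ are consecutive, because a turn of Case 1 lowers the order. By~\eqref{eq:gain} there are at most $2+4k\ln n/\theta_r$ of them, and there is at most one further turn at order $r$. So Stage 2 lasts at most
\[
\sum_{r=1}^{r_0}\Big(3+\frac{16k\ln n}{\delta}\sqrt{\frac{r_0}{r}}\Big)\leq\frac{33k\,r_0\ln n}{\delta}\leq\frac\tau2\,n\ln n
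\]
rounds, by the choice of $\gamma$. Stage 1 lasts $O(n)$ rounds, so Maker reaches Case 3 before round $\tau n\ln n$.
\end{proof}

\subsection{The threshold biases}

For Breaker we use the box game theorem of Chv\'atal and Erd\H os~\cite{CE}, see also~\cite{HKSS}, in the following form. Suppose that it is Breaker's turn, and that there are $s$ pairwise disjoint sets of free elements, each of size at most $(b-1)\ln s$. Then Breaker can occupy one of these sets entirely.

\begin{proof}[Proof of Theorems~\ref{thm:PM} and~\ref{thm:LH}]
The lower bounds are cases (M) and (L) of Theorem~\ref{thm:main}. The upper bound is known~\cite{CE,BFP}, and we recall the argument. Let $b\geq(1+\epsilon)\Delta/\ln n$ and $s:=n/\ln^2n$. Breaker builds a set $S$ of vertices untouched by Maker, such that she owns every edge with at least two vertices in $S$. While $|S|<s$, she can add two untouched vertices per turn, since this takes at most $(2s+1)n^{k-2}\leq b$ edges. Each move of Maker touches at most one vertex of $S$, which she discards. So after at most $s$ turns of Breaker, and Maker's replies, we have $|S|\geq s$. The sets of free edges at the vertices of $S$ are disjoint and have size at most $\Delta\leq(b-1)\ln s$. Breaker occupies one of them and isolates a vertex.
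\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DH}]
Case (D) with $k=2$ is the directed Hamiltonicity game with loops added to the board, and $\Delta=n$. Maker follows Theorem~\ref{thm:main} and only imagines occupying a loop when told to do so. No solution contains a loop, so he wins if $b\leq(1-\epsilon)n/\ln n$. If $b\geq(1+\epsilon)n/\ln n$, then Breaker plays the box game on the sets of outgoing arcs that Maker's first move has missed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RH}]
Use case (D) with $k=3$, so $\Delta=n^2$. A tuple with labels $u,c,v$ stands for the edge $uv$ in the $c$th copy of $K_n$, and tuples with $u=v$ are imaginary. Each edge of Breaker gives her two tuples. So Maker obtains a rainbow Hamilton cycle if $2b\leq(1-\epsilon)n^2/\ln n$. In the game $\mathcal{RS}$ he also treats the $n$th copy as imaginary, and obtains a rainbow Hamilton path.

In both games Maker needs an edge from every copy. After his first move at least $n-2$ copies are untouched. If $b\geq(1+\epsilon)n^2/(2\ln n)$, then Breaker occupies one of them by the box game theorem.
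\end{proof}

\section{Conclusion and Open Problems}

In each game we considered, the threshold bias is asymptotically the one at which Breaker can deprive Maker of a single vertex or colour. In particular the probabilistic intuition holds for Shamir's problem, including the constant.

Against a bias that is a fixed factor below the threshold, our strategy needs $o(n\ln n)$ moves. In graphs much faster wins are known, both against a random Breaker~\cite{GrS2} and against a clever one~\cite{Bru}. Can Maker build a $k$-uniform perfect matching in $(1+o(1))n/k$ moves against the bias $(1-\epsilon)\binom{n-1}{k-1}/\ln n$? A first step would be to avoid the factor $\ln n$ lost in Lemma~\ref{lem:grow}.

Bennett, Frieze and Pegden~\cite{BFP} also ask about Hamilton cycles in which consecutive edges share $\ell\geq2$ vertices, and we leave this case open. The ends of a path are then $\ell$-tuples of vertices, and the counting in Lemma~\ref{lem:start} no longer gives a dense family. Is the threshold bias of order $n^{k-\ell}$?

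\end{document}
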